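\documentclass[aps,pre,twocolumn]{revtex4-2}
\usepackage{amsmath,amssymb,bm}
\newcommand{\B}[1]{{\bm{#1}}}
\newcommand{\C}[1]{{\mathcal{#1}}}
\newcommand{\rin}{r_\text{in}}
\newcommand{\rout}{r_\text{out}}

\begin{document}
\title{Critical Point and Exact Exponents of the Dipole-Induced Transition in 3-Dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Simulations of amorphous solids strained by an inflated particle indicate a dipole-induced transition in three dimensions, at which an angular correlation length appears to diverge with a fitted exponent near 1.66. Here we derive a divergence, and its exponents, from the linear theory of dipole screening, with the screening confined to the plastic avalanche. The theory has a sharp critical point that survives in an unbounded medium, and for a uniform avalanche we locate it by an explicit equation. Only the first angular harmonic is critical. The correlation angle diverges with exponent 1, and in a background of plastic noise the range of angular order diverges with exponent 2. These values do not depend on the elastic moduli or on the profile of the avalanche. The angle used in the simulations, obtained by fitting a generalized Lorentzian of power $\alpha$, diverges slightly below the critical pressure. We show, without using the screening theory, that its asymptotic exponent is generically $1/\alpha$ in any smooth ensemble of finite packings.
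\end{abstract}
\maketitle

{\bf Introduction}: In the Kosterlitz-Thouless and hexatic transitions, the divergence of the correlation length can be calculated from a theory of the defects that drive them \cite{KT,NH}. An athermal analog has been proposed for amorphous solids. There the defects are plastic quadrupoles, whose gradients act as dipoles and screen the elastic field \cite{Lem,Cha}. When a particle in a jammed packing is inflated, the response is quasi-elastic at high pressure and anomalous at low pressure \cite{JPS}. In two-dimensional simulations, Fu {\it et al.}\ \cite{Fu} found an angular correlation length $\theta^\dag$ that diverges at this transition with an exponent $\mu\approx0.9$. Procaccia and Samanta \cite{PS} found $\mu\approx1.66$ in three dimensions, and asked whether this value is universal.

Both exponents come from fits. The transition pressure has been estimated by equating the avalanche size $\ell$ to the screening length $1/\kappa$ \cite{JPS,PS}. Singularities of the screened solutions have been used to select $\kappa$ \cite{JPS,KPS}, nonradial solutions are known in two dimensions \cite{KSP}, and a screened soft mode has been linked to shear banding \cite{FJKP}. To our knowledge, no theory gives the divergence of the angular correlations.

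This Letter provides such a theory in three dimensions. We place the screening inside the avalanche and show that the resulting equation has a critical pressure $p_c$, where the correlation angle diverges as $|p-p_c|^{-1}$ and a correlation length diverges as $|p-p_c|^{-2}$. The estimate $\kappa\ell\approx1$ is replaced by an exact condition. We then determine the exponent of $\theta^\dag$, both in this theory and for the packings themselves. The critical point is a threshold resonance of the kind known for Schr\"odinger operators \cite{KS}. We analyze it by the Birman-Schwinger method, which was applied to the Lam\'e operator in Ref.~\cite{CCF}.

{\bf System Details:}
The solid occupies the shell $\rin<r<\rout$. The outer wall is fixed and the inner sphere is inflated. We allow $\rout=\infty$, and also $\rin=0$, in which case the inflation is a point source of dilatation. By the {\em unbounded medium} we mean both limits together. With Lam\'e coefficients $\lambda_0,\mu_0$ and $\gamma\equiv\mu_0/(\lambda_0+2\mu_0)\in(0,1)$, the displacement field obeys
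\begin{equation}
(\C L-V)\B d=\B\nabla\cdot\B Q\ ,\quad
\C L\equiv-\B\nabla\B\nabla\cdot{}+\gamma\B\nabla\times\B\nabla\times\ .
\label{eq}
\end{equation}
For $V=\kappa^2$ and $\B Q=0$ this is the screened equation of Refs.~\cite{Cha,PS}. As in those works, the term $V\B d$ breaks translation invariance, and $\B d$ is measured in the frame of the container. We make two additions.

First, screening requires plastic activity, so we restrict it to an avalanche of radius $\ell$:
\begin{equation}
V(r)=\kappa^2 w(r/\ell)\ .
\end{equation}
The profile $w$ is any bounded nonincreasing function that is positive below 1 and zero above 1. A bounded avalanche underlies the estimate of $p_c$ in Ref.~\cite{PS}. A bounded plastic zone is also found in the elasto-plastic model of Ref.~\cite{TOB}, although no dipole screening was detected there. The parameters are smooth functions of the pressure, with
\begin{equation}
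d\ell/dp<0\ ,\quad d\kappa/dp\le0\ ,\quad d\gamma/dp\ge0\ ,
\label{mono}
\end{equation}
and $\ell$ falls from $\infty$ to 0 as $p$ increases. For Hertzian spheres Ref.~\cite{PS} has $\ell\propto p^{-1/3}$ and constant $\kappa$, while $\gamma$ grows with the distance from jamming \cite{OH}.

Second, $\B Q$ is the random part of the quadrupolar field and has zero mean. For fields $\B u$ that vanish on the boundaries and at infinity, define
\begin{align}
\|\B u\|^2&\equiv\int|\B\nabla\B u|^2=\int\left(|\B\nabla\cdot\B u|^2+|\B\nabla\times\B u|^2\right),\nonumber\\
\C N[\B u]&\equiv\Big\langle\Big|\int\B Q:\B\nabla\B u\Big|^2\Big\rangle\ .
\end{align}
We assume that the form $\C N$ is continuous in $p$ and that $0<\C N[\B u]\le{\rm const}\,\|\B u\|^2$ for $\B u\neq0$. The noise may be correlated and non-Gaussian. The basic example consists of independent, randomly oriented traceless quadrupoles with a bounded intensity $I(r)>0$. Then $\C N=\int I|\B\epsilon|^2$, where $\B\epsilon$ is the traceless part of the strain of $\B u$.

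{\bf Angular spectrum and correlation angles:}
The radial displacement is Fourier analyzed on a ring of radius $R$:
\begin{equation}
X_f\equiv\int\B\chi_f\cdot\B d\ ,\quad
\B\chi_f\equiv R^{-3}\chi(\B r/R)\,e^{-if\phi}\,\hat{\B r}\ .
\end{equation}
Here $\chi\ge0$ is smooth and axisymmetric, has unit integral, and is supported close to the unit circle of the equatorial plane. The spectrum is $S(f)\equiv\langle|X_f|^2\rangle$ for $f=1,2,\dots$. (Reference~\cite{PS} writes $|\langle X_f\rangle|^2$, which vanishes on a full circle in an isotropic ensemble.) The mean response to the inflation is spherically symmetric and does not contribute. Since $\C L-V$ is symmetric,
\begin{equation}
S(f)=\C N[\B u_f]\ ,\quad (\C L-V)\B u_f=\B\chi_f\ .
\label{S}
\end{equation}

References~\cite{Fu,PS} fit the spectrum to a generalized Lorentzian, which can be written as
\begin{equation}
\frac{S(f)}{S(1)}=\frac{1+z}{z+f^\alpha}\ ,\quad \theta^\dag\equiv z^{-1/\alpha}\ ,
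\label{GL}
\end{equation}
with $\alpha=1.5$ in two dimensions and $\alpha=2.85$ in three. We also use the standard finite-size estimator built from the two lowest modes \cite{CFP},
\begin{equation}
\theta^2\equiv\frac13\left[\frac{S(1)}{S(2)}-1\right].
\label{theta}
\end{equation}
It requires no fit. For an ordinary Lorentzian $\theta^{-2}=1+z$, so the two angles agree when they are small.

{\bf Theoretical considerations:}
The strength of the screening is measured by
\begin{equation}
\beta(p)\equiv\max_{\B u}\frac{\int V|\B u|^2}{\int\left(|\B\nabla\cdot\B u|^2+\gamma|\B\nabla\times\B u|^2\right)}\ .
\label{beta}
\end{equation}
This is the largest eigenvalue of $K\equiv\sqrt V\C L^{-1}\sqrt V$, which is compact because $V$ is bounded and has bounded support. For $\beta<1$ the energy is positive, and the response is a convergent series in $V$ around classical elasticity. We identify this range with the quasi-elastic phase and define $p_c$ by $\beta(p_c)=1$.

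By Eq.~(\ref{mono}), $\beta$ is nonincreasing in $p$. In the unbounded medium it lies between constant multiples of $(\kappa\ell)^2$ and $(\kappa\ell)^2/\gamma$, so $p_c$ exists and is finite and positive. In a container it exists once $\kappa\rout$ is large enough. We now find which mode becomes critical.

By symmetry, $\C L-V$ preserves the span of the fields
\begin{equation}
\B u=s(r)\,\B e+t(r)\left[(\B e\cdot\hat{\B r})\hat{\B r}-\B e/3\right],
\label{l1}
\end{equation}
where $\B e$ is a constant unit vector. We call this span the $l=1$ sector. Its orthogonal complement is preserved too. Let $\beta_\perp$ be the maximum (\ref{beta}) taken over the complement.

A field in the complement is orthogonal to every $s(r)\B e$. Its Cartesian components therefore contain only spherical harmonics of degree $L\ge1$. In degree $L$ the Green function of $-\Delta$ in all of space is
\begin{equation}
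g_L(r,r')=\frac{r_<^L}{(2L+1)\,r_>^{L+1}}\ ,
\end{equation}
with measure $r^2dr$. Let $b_L$ be the largest eigenvalue of $\sqrt Vg_L\sqrt V$. The kernels are positive and satisfy $g_L\le g_1\le g_0/3$ for $L\ge1$, so the eigenvalues obey the same inequalities. The denominator in Eq.~(\ref{beta}) is at least $\gamma\|\B u\|^2$, and fields in a shell can be extended by zero. Hence, in every shell,
\begin{equation}
\beta_\perp\le b_1/\gamma\le b_0/(3\gamma)\ .
\label{perp}
\end{equation}

In the $l=1$ sector the elastic problem can be integrated. The field (\ref{l1}) has $\B\nabla\cdot\B u=D\,\B e\cdot\hat{\B r}$ and $\B\nabla\times\B u=W\,\B e\times\hat{\B r}$, where
\begin{equation}
D=s'+\frac{2(r^3t)'}{3r^3}\ ,\quad W=-s'+\frac{(r^3t)'}{3r^3}\ .
\end{equation}
Consider $\C L\B u=\B F$ for a force of the form (\ref{l1}) with amplitudes $F_s,F_t$. Its radial and tangential components are
\begin{align}
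-D'+2\gamma W/r&=F_s+2F_t/3\ ,\nonumber\\
-D/r+\gamma(rW)'/r&=F_s-F_t/3\ .
\end{align}
In terms of $A\equiv2\gamma W-D$ and $B\equiv D+\gamma W$, these four relations become
\begin{align}
(r^2A)'&=3r^2F_s\ ,& -9s'&=c_1A+2c_2B\ ,\nonumber\\
-r(B/r)'&=F_t\ ,& 3(r^3t)'&=r^3(c_2A+c_3B)\ .
\label{ode}
\end{align}
The coefficients $c_1=2/\gamma+1$, $c_2=1/\gamma-1$ and $c_3=1/\gamma+2$ are all positive.

In the unbounded medium, $r^2A$ and $r^3t$ are integrated outward from the origin, and $B/r$ and $s$ inward from infinity. Every integration preserves positivity. Thus $K$ has a nonnegative kernel in the variables $(s,t)$. Its two diagonal blocks are strictly positive and its off-diagonal blocks are nonzero, so it is irreducible. By the Perron-Frobenius theorem, the top eigenvalue of a compact self-adjoint operator with such a kernel is simple and has a strictly positive eigenfunction \cite{RS}. For each direction $\B e$ the leading $l=1$ mode is therefore unique, with
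\begin{equation}
s(r)>0\ ,\quad t(r)>0\quad\text{for all } r>0\ .
\label{pos}
\end{equation}

To compare this sector with the others, take $\rin=0$ and $\varepsilon\equiv\ell/\rout<1$. Choose the trial force $F_t=0$, $F_s=\sqrt V\varphi_0$, where $\varphi_0\ge0$ is the eigenfunction belonging to $b_0$. Then $0\le A\le A_0/r^2$ for a constant $A_0$, with equality on the right for $r>\ell$. Without a wall the solution is
\begin{equation}
s_\infty(r)=\frac{c_1}{9}\int_r^\infty A\,dr'=\frac{c_1}{3}\,(g_0F_s)(r)\ ,
\end{equation}
and $9s_\infty\ge c_1A_0/\ell$ for $r<\ell$. With a wall, $B=-B_1r$, and the condition $t(\rout)=0$ gives $0\le B_1\le5c_2A_0/(2c_3\rout^3)$. Integrating from $s(\rout)=0$ and using $c_2^2/c_3<c_1/2$, we find for $r<\ell$
\begin{equation}
s\ge s_\infty-\frac{A_0}{9\rout}\Big(c_1+\frac{5c_2^2}{2c_3}\Big)\ge\Big(1-\frac94\varepsilon\Big)s_\infty\ .
\end{equation}
The Rayleigh quotient of $K$ then yields
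\begin{equation}
\beta\ge\Big(1-\frac94\varepsilon\Big)\frac{c_1b_0}{3}\ .
\label{gap}
\end{equation}
Since $c_1>2/\gamma$, Eqs.~(\ref{perp}) and (\ref{gap}) show that
\begin{equation}
\beta_\perp\le b_1/\gamma<1\ \text{ at }p_c\ ,\quad\text{if }\ \ell(p_c)\le\tfrac29\rout\ .
\label{cond}
\end{equation}
The critical modes thus belong to the $l=1$ sector, for every profile and all moduli. In the unbounded medium the margin is wide: $\beta_\perp<\beta/2$.

The conclusion persists for sufficiently small $\rin>0$. Indeed, fields that vanish near the origin are dense in the norm $\|\cdot\|$, so $\beta$ is continuous as $\rin\to0$, while Eq.~(\ref{perp}) holds for all $\rin$. From now on we consider any shell in which $b_1<\gamma$ at $p_c$. The transition pressures reported in Ref.~\cite{PS} correspond to $\ell/\rout\approx0.17$--$0.18$, below the bound $2/9$.

{\bf Nature of the transition:}
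At $p_c$ there are null modes $\B\psi$, with $(\C L-V)\B\psi=0$. We first check that the ring detects them. For $r>\ell$, Eq.~(\ref{ode}) gives $A=A_0/r^2$, $B=-B_1r$ and
\begin{align}
9s&=c_1A_0/r+c_2B_1r^2+C_0\ ,\nonumber\\
3t&=c_2A_0/(2r)-c_3B_1r^2/5+C_1/r^3\ .
\label{out}
\end{align}
The radial component of the mode is $U(r)\,\B e\cdot\hat{\B r}$, with $U=s+2t/3$.

Suppose that $U$ vanished identically for $r>\ell$. Then $A_0=C_1=0$, and the outer boundary conditions give $B_1=C_0=0$. The four functions $s,t,A,B$ would vanish at $r=\ell$. They obey the linear first-order system (\ref{ode}) with $\B F=V\B\psi$, so they would vanish everywhere. Hence $r^3U$ is a nonzero polynomial with at most four terms. By Descartes' rule of signs and the outer boundary condition, $U$ has at most two nodes in $\ell<r<\rout$.

We take a ring outside the avalanche that avoids these nodes. For $\B e$ in the plane of the ring we then have $\int\B\chi_1\cdot\B\psi\ne0$. In the unbounded medium Eq.~(\ref{pos}) makes this true for every ring.

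Next we show that the stiffness of the null modes changes sign linearly. Regard $T(p)\equiv\C L-V$ as a self-adjoint operator on the space with norm $\|\cdot\|$. It is continuously differentiable in $p$. To see this, write $w$ as a superposition of steps. The derivative of a step with respect to its radius is an integral over a sphere, which is a bounded form that depends continuously on that radius. On a null mode,
\begin{equation}
(\B\psi,T'\B\psi)=\frac{d\gamma}{dp}\int|\B\nabla\times\B\psi|^2-\int\frac{\partial V}{\partial p}|\B\psi|^2\ .
\end{equation}
Both contributions are nonnegative by Eq.~(\ref{mono}). The second can vanish only if $\B\psi=0$ on the sphere $r=\ell$. In that case $\B\psi$ would vanish for all $r>\ell$, by positivity of the elastic energy, and this was excluded above.

Let $\Pi$ project on the null modes, which form a finite-dimensional space. We have shown that $\Pi T'\Pi$ is positive definite on this space. Near $p_c$ the null block of $T$ is $(p-p_c)\Pi T'\Pi+o(p-p_c)$, the off-diagonal blocks are $O(p-p_c)$, and the remaining block has a bounded inverse. Block inversion gives, in norm,
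\begin{equation}
(p-p_c)\,T^{-1}\to\C R\equiv\Pi(\Pi T'\Pi)^{-1}\Pi\ .
\label{pole}
\end{equation}
Since $\B\chi_1$ overlaps a null mode, $\C R\B\chi_1\ne0$. On the other hand, the $l=1$ sector contains only the azimuthal numbers $0,\pm1$. For $f\ge2$ the source $\B\chi_f$ therefore lies in the complement, where $T$ stays invertible by Eq.~(\ref{cond}). Equation~(\ref{S}) now shows that $S(f)$ has a finite positive limit for every $f\ge2$, whereas
\begin{equation}
S(1)\simeq\frac{\C N[\C R\B\chi_1]}{(p-p_c)^2}\ ,\qquad\theta\propto|p-p_c|^{-1}\ .
\label{main1}
\end{equation}
This holds on both sides of $p_c$, with equal amplitudes. At the transition the fluctuations on the ring become a pure first harmonic, correlated around the whole circle.

To obtain a diverging length we let the ring grow. Consider the unbounded medium, with independent quadrupoles whose intensity tends to $I_\infty>0$ at large $r$. Let $\B v_f=\C L^{-1}\B\chi_f$ for a ring of unit radius. The unscreened response to a ring of radius $R$ is $\B u^0_f=R^{-1}\B v_f(\B r/R)$, and
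\begin{equation}
\B u_f=\B u^0_f+T^{-1}V\B u^0_f\ .
\end{equation}
Let $R\to\infty$ with $R(p-p_c)^2$ fixed. Rescaling the integral in $\C N$ gives $R\,\C N[\B u^0_f]\to S_0(f)$, the spectrum of an unscreened medium with uniform intensity $I_\infty$.

Inside the avalanche, $R\B u^0_f\to\B v_f(0)$ uniformly. For $f\ge2$ the correction $T^{-1}V\B u_f^0$ has norm $O(1/R)$, which is negligible compared with $\|\B u^0_f\|\propto R^{-1/2}$. For $f=1$, Kelvin's solution gives $\B v_1(0)=\int\B\chi_1/(4\pi\gamma r)\ne0$, and Eq.~(\ref{pole}) implies
\begin{equation}
\B u_1=\B u_1^0+\frac{\B\psi_*+o(1)}{R\,(p-p_c)}\ ,\quad\B\psi_*\equiv\C RV\B v_1(0)\ .
\end{equation}
Here $\B\psi_*\ne0$, because $\int V\B\psi=\B e\int Vs$ does not vanish, by Eq.~(\ref{pos}). The fields $\sqrt R\,\B u^0_1$ have bounded norm, and their gradients tend to zero on bounded sets. They converge weakly to zero, so their cross term with $\B\psi_*$ in $\C N$ drops out. We obtain the scaling form
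\begin{align}
R\,S(f)&\to S_0(f)\left[1+\delta_{f,1}\,\xi/R\right],\nonumber\\
\xi&=\frac{\C N[\B\psi_*]}{S_0(1)}\,(p-p_c)^{-2}\ .
\label{main2}
\end{align}
The length $\xi$ is the radius up to which the ordered pattern dominates the background. Equations~(\ref{main1}) and (\ref{main2}) are our central result. The profile, the moduli and the noise affect the amplitudes, but not the exponents 1 and 2.

{\bf The fitted correlation angle:}
Fixing $z$ in Eq.~(\ref{GL}) from the first two modes gives
\begin{equation}
(\theta^\dag)^\alpha=\frac{\rho-1}{2^\alpha-\rho}\ ,\quad\rho\equiv\frac{S(1)}{S(2)}\ .
\label{two}
\end{equation}
Thus $\theta^\dag$ diverges when $\rho$ reaches the finite value $2^\alpha$, at a pressure that we denote by $p^\dag$. To see that this happens in the theory we need $\rho_0\equiv S_0(1)/S_0(2)$.

For uniform noise $\C N=I_\infty\int(\frac12|\B\nabla\times\B u|^2+\frac23|\B\nabla\cdot\B u|^2)$. The unscreened covariance is then $(a_TP_T+a_LP_L)/q^2$ in Fourier space, as for nonaffine displacements caused by disorder \cite{DL}. Here $P_T$ and $P_L$ are the transverse and longitudinal projectors, $a_T=I_\infty/(2\gamma^2)$ and $a_L=2I_\infty/3$. At separation $\B h$ the covariance is $[(a_T+a_L)\B 1+(a_T-a_L)\hat{\B h}\hat{\B h}]/(8\pi h)$. For radial components on the unit circle at angular distance $\phi$ it becomes
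\begin{equation}
\frac{a_T+a_L-(3a_T+a_L)\sin^2(\phi/2)}{16\pi\sin(\phi/2)}\ .
\end{equation}
As the ring becomes thin, the $1/\phi$ singularity makes each $S_0(f)$ diverge. The difference $S_0(1)-S_0(2)$ is the average of this expression times $\cos\phi-\cos2\phi$, and tends to $(11a_T+7a_L)/(60\pi^2)>0$. Hence $1<\rho_0<2^\alpha$ for a thin enough ring.

Inserting $\rho=\rho_0(1+\xi/R)$ into Eq.~(\ref{two}) yields, in the scaling limit,
\begin{equation}
\theta^\dag=\left[\frac{\Delta^2+\eta\,(p_c-p)^2}{(p_c-p)^2-\Delta^2}\right]^{1/\alpha},
\label{dag}
\end{equation}
where $\eta=(\rho_0-1)/(2^\alpha-\rho_0)$ and $\Delta\equiv p_c-p^\dag\propto R^{-1/2}$. The theory therefore produces a divergence of $\theta^\dag$ on approach from low pressure, as observed. Its position converges to $p_c$ for large rings, and its asymptotic exponent is $1/\alpha$.

This last exponent holds also for the packings, without Eq.~(\ref{eq}). Consider a finite packing with any interaction, friction and straining protocol. We require only that the averaged spectrum be positive and analytic in $p$. Analyticity is guaranteed if the logarithm of the target pressure has a Gaussian spread, however narrow. Indeed, $|X_f|\le2\rout$, and the Gaussian average of a bounded function is analytic.

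Let $\alpha\ge1$, and let $z$ minimize
\begin{equation}
\Phi=\sum_{f=2}^{F}\omega_f\left[\ln\frac{S(f)}{S(1)}-\ln\frac{1+z}{z+f^\alpha}\right]^2
\end{equation}
for fixed weights $\omega_f>0$. Suppose that $z\to0^+$ as $p$ rises to $p^\dag$. Denote the residuals of the pure power law by $e_f\equiv\ln[f^\alpha S(f)/S(1)]$. We assume $e_f>-1$ at $p^\dag$, which says only that the fit is not grossly wrong.

The function $\Phi$ is analytic for all $z>-1$, so $z=0$ is a regular point of it. There
\begin{equation}
-\tfrac12\partial_z\Phi=\Psi\equiv\sum_f\omega_f(1-f^{-\alpha})e_f\ ,
\end{equation}
and $\Psi=0$ at $p^\dag$ by continuity. Using this fact, and writing $n_f\equiv1+(e_f-1)f^{-\alpha}>0$, we find at $p^\dag$
\begin{align}
\tfrac12\partial_z^2\Phi&=\sum_f\omega_f(1-f^{-\alpha})\,n_f>0\ ,\nonumber\\
\partial_\alpha\Psi&=\sum_f\omega_f\,n_f\ln f>0\ .
\end{align}
By the implicit function theorem, $\Psi=0$ defines an analytic curve $\alpha=\hat\alpha(p)$. Moreover, $z$ equals $\alpha-\hat\alpha(p)$ times a positive analytic function. If this difference has a zero of order $m$ at $p^\dag$, then
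\begin{equation}
\theta^\dag\propto(p^\dag-p)^{-\mu}\ ,\quad\mu=m/\alpha\ ,\quad m=1,2,\dots
\label{mu}
\end{equation}
The function $\hat\alpha$ is not constant, since $z>0$ below $p^\dag$. Its stationary points are therefore isolated, and $m=1$ unless $p^\dag$ is one of them.

The generic exponent is thus $\mu=1/2.85\approx0.35$ for the three-dimensional fit, and $2/3$ for the two-dimensional one. An asymptotic exponent near 1.66 would need $m=5$, that is, the simultaneous vanishing of four derivatives of $\hat\alpha$. Over a finite range of pressures, however, a larger slope is natural. If $\theta^\dag\to0$ at jamming, as expected in Ref.~\cite{Fu}, the local slope of $\ln\theta^\dag$ against $-\ln(p^\dag-p)$ is unbounded near $p=0$. It then passes through every value above $1/\alpha$ on the way to $p^\dag$. Equation~(\ref{mu}) makes quantitative the remark of Ref.~\cite{Fu} that $\theta^\dag$ diverges through an analytic extension of the frequency.

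{\bf Exact condition for the transition pressure $p_c$:}
Take a uniform avalanche, $w=1$ for $r<\ell$, in the unbounded medium. Put $k=\kappa/\sqrt\gamma$. Inside the avalanche, Eq.~(\ref{ode}) with $\B F=\kappa^2\B u$ has two regular solutions,
\begin{align}
(s,t,A,B)&=(\tfrac13j_0,\,-j_2,\,\kappa j_1,\,-\kappa j_1)\ ,\nonumber\\
(s,t,A,B)&=(\tfrac23j_0,\,j_2,\,2\gamma kj_1,\,\gamma kj_1)\ .
\end{align}
The spherical Bessel functions have argument $\kappa r$ in the first line and $kr$ in the second. By Eq.~(\ref{out}), matching to a decaying exterior field requires $B=0$ and $9s=c_1\ell A$ at $r=\ell$.

Let $x=\kappa\ell$ and $y=k\ell$. The first condition fixes the coefficients of the two solutions, up to a common factor, as $x/j_1(x)$ and $y/j_1(y)$. Then $\ell A=3x^2$, and the second condition reads
\begin{equation}
\frac{xj_0(x)}{j_1(x)}+\frac{2yj_0(y)}{j_1(y)}=x^2+2y^2\ .
\end{equation}
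Using $j_0(x)-xj_1(x)=\cos x$, we arrive at
\begin{equation}
\frac{x^3}{\tan x-x}+\frac{2y^3}{\tan y-y}=0\ ,\quad y=\frac{x}{\sqrt\gamma}\ .
\label{pc}
\end{equation}
The transition occurs at the smallest positive root. The function $x^3/(\tan x-x)$ decreases from 3 at the origin and crosses zero at $\pi/2$. The root therefore satisfies $\pi/2<y<y_0$, where $y_0\approx1.92$ solves $\tan y=y-2y^3/3$. This limiting equation, reached as $\gamma\to0$, is the pole of the Debye-Bueche drag of a porous sphere \cite{DB}, continued to negative friction. A distant wall adds, through Eq.~(\ref{out}), the term $-x^2[c_1+5c_2^2/(2c_3)]\varepsilon+O(\varepsilon^3)$ to the right-hand side of the first equation in (\ref{pc}).

For Poisson ratios $1/4$ and $1/3$, that is $\gamma=1/3$ and $1/4$, Eq.~(\ref{pc}) gives $\kappa\ell\approx1.03$ and $0.91$. This accounts for the success of the estimate $\kappa\ell\approx1$. It also shows that the estimate fails for small shear modulus, where $\kappa\ell\approx1.92\sqrt\gamma$.

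With the inputs of Ref.~\cite{PS}, $\kappa\approx0.256$ and $\ell\approx6/(1.15\,p^{1/3})$, the two Poisson ratios give $p_c\approx2.2$ and $3.2$. The reported values are $2.3\pm0.3$ and $2.9$. The comparison is only indicative: the Poisson ratio was not reported, $\kappa$ was fitted to a uniformly screened profile, and both boundaries lower $p_c$.

{\bf Discussions:}
Combining dipole screening with a finite avalanche turns an apparent divergence into a calculable critical point. Its exponents are universal in a precise sense. The interaction between the particles enters Eq.~(\ref{eq}) only through $\kappa$, $\ell$, $\gamma$, $w$ and the noise, and none of these changes the exponents under our assumptions. At fixed $\kappa$ the critical point survives in the unbounded medium. If $\kappa$ is instead selected by the container, $p_c$ decreases with the system size, as found in Ref.~\cite{Fu}, and Eq.~(\ref{main1}) applies at each size that satisfies Eq.~(\ref{cond}).

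The scope of the results should be kept in mind. Equation~(\ref{mu}) concerns the packings themselves, while the other results are exact for the linear theory (\ref{eq}), whose validity for packings remains a hypothesis. Below $p_c$ its solutions are stationary points of the energy rather than minima, as are the Bessel solutions used for the anomalous phase. Nonlinear terms and sample-to-sample variations of $\ell$ are expected to round the peak in $S(1)$. We have not derived the power $\alpha$ or the jump in the fitted $\kappa$. Nor do we reproduce the number 1.66, which we interpret as an effective exponent.

Three tests are possible with the existing simulations. The quantity $(\theta^\dag)^{-\alpha}$ should cross zero linearly in $p$. Its zero should move when $\alpha$ is changed. Finally, if the mechanism derived here operates, $[S(2)/S(1)]^{1/2}$ should extrapolate linearly to zero at a somewhat higher pressure, which is the critical one.

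\end{document}
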